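\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PGL}{PGL}

\title{The Missing Periods of a Rational Function \\ in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

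\begin{document}
\maketitle

\begin{abstract}
  For each $n \ge 3$, we determine all rational functions of degree at least~2
  over an algebraically closed field of positive characteristic that have no
  point of exact period~$n$. This extends theorems of Baker and Kisaka over the
  complex numbers. In particular, a map that is conjugate to neither an
  additive polynomial nor a power map has cycles of every length $n \ge 5$, and
  this bound is sharp.
\end{abstract}

\tableofcontents


\section{Introduction}

A rational function of degree $d \ge 2$ has $d^n+1$ points of period dividing
$n$, counted with multiplicity. Even so, it may have no cycle of length $n$,
because every would-be $n$-cycle may collapse onto a shorter one. Baker
\cite{Baker} proved that over the complex numbers this happens only when
$(d,n)$ is $(2,2)$, $(3,2)$, $(4,2)$, or $(2,3)$, and Kisaka \cite{Kisaka}
listed the maps responsible; see also \cite[App.~B]{FG}. The reason lies in
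Fatou's theory of parabolic points. Each cycle of petals attracts a critical
point, so at most $2d-2$ cycles can collapse.

That mechanism is absent in characteristic $p$. Over $\overline{\FF}_p$ every
non-critical cycle is parabolic, and the polynomial $z+z^p$ has no cycle of
length $p, p^2, p^3, \ldots$. The closest earlier work is due to Pezda
\cite{Pezda1,Pezda2}. He proved that a polynomial of degree prime to $p$ lacks
at most eight cycle lengths, and he also treated polynomials of degree
divisible by $p$, including the additive ones. In \cite{Pezda3} he took up the
problem for rational functions and obtained finiteness results for a restricted
class of them. Periodic points have also been counted for quotients of affine
maps of algebraic groups \cite{Bridy,BCH}. To our knowledge, no analogue of
Baker's theorem has been available for general rational functions. We give one
here, valid for all degrees and all characteristics, with a complete list of
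exceptions for the periods $n \ge 3$.


\subsection{Results}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and
$f \in k(z)$ has degree $d \ge 2$. Conjugacy always refers to $\PGL_2(k)$.

\begin{definition}
  We say that $f$ \textbf{misses the period $n$} if no point of $\PP^1(k)$ has
  exact period $n$. We say that $f$ is \textbf{homomorphic} if it is conjugate
  to an additive polynomial $\sum a_i z^{p^i}$ or to a power map $z^{\pm d}$.
\end{definition}

\begin{theoremA}
  Let $n \ge 3$. Then $f$ misses the period $n$ if and only if it is conjugate
  to one of the following maps, where $\omega$ denotes a root of
  $\omega^2+\omega+1$.
  \begin{enumerate}
  \item An additive polynomial $\varphi$ such that the sum of iterates
    $\sum_{i=0}^{\ell-1} \varphi^{in/\ell}(z)$ is a monomial for some prime
    $\ell \mid n$.
  \item A power map $z^a$ such that $\left|\sum_{i=0}^{\ell-1}
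    a^{in/\ell}\right|$ is a power of $p$ for some prime $\ell \mid n$.
  \item $\omega(z + b + 1/z)$ with $b^2 \in \{0,\, 3(1-\omega^2)\}$, for $n = 3$.
  \item $\omega z + 1 + 1/z^2$, for $n = 3$ and $p = 2$.
  \item $2z + 2 - 1/z$, for $n = 4$ and $p = 5$.
  \end{enumerate}
\end{theoremA}

\begin{remark}
  The formulas in (3) also give the complex maps that miss the period~3. The
  maps in (4) and (5) have no complex counterpart. Family (2) includes $z^2$
  whenever $p = 2^n-1$ is a Mersenne prime.
\end{remark}

\begin{corollary}
  Suppose that $f$ is not homomorphic. Then $f$ has a cycle of every length $n
  \ge 5$. If $d \ge 4$, or if $f$ is a polynomial, then it has a cycle of every
  length $n \ge 3$.
\end{corollary}

\begin{proof}
  Only the statement on polynomials needs an argument. The maps in (4) and (5)
  have no critical fixed point. A map in (3) has critical points $\pm 1$, and
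  it fixes one of them only if $b^2 = (\omega^2-2)^2$. For $p$ odd this forces
  $b = 0$, so both critical points are fixed and the map is conjugate to $z^2$.
  For $p=2$, every quadratic polynomial is conjugate to an additive one.
\end{proof}

Behind Theorem~A is a lower bound for the number $N(f^n)$ of \emph{distinct}
fixed points of $f^n$, which is uniform in the map and in the characteristic.

\begin{theoremB}
  Suppose that $f$ is not homomorphic, and that $d \ge 3$ and $n \ge 3$. Then
  \[
    N(f^n) \ge \frac{d^n - 4d}{6(d-1)}.
  \]
  If $p > d$, then $N(f^n) > (d^n-4d)/3$.
\end{theoremB}

The first bound is optimal up to an absolute constant factor. Period~2 behaves
differently from the others, since in every positive characteristic it is
missed by non-homomorphic maps of arbitrarily large degree. (Both facts are
shown in Example~\ref{ex:period2}.) We do not classify the maps that miss the
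period~2, but we obtain a strong restriction on them.

\begin{theoremC}
  If $d \ge 8$ and $f$ misses the period~2, then $f$ is conjugate to a map that
  satisfies $f' = \pm 1$ or $zf' = \pm f$. If moreover $p > d$, then $f$ is
  conjugate to $z^{p-1}$.
\end{theoremC}

We factor $f^n = F \circ h$ and view its fixed points as the intersection of
two graphs in $\PP^1 \times \PP^1$. If there are few intersection points, then
the two graphs satisfy a common differential equation. The use of an auxiliary
differential equation to limit tangency is borrowed from Osgood's work on
Thue's theorem over function fields \cite{Osgood1,Osgood2}; see \cite{LdM} for
its development in characteristic $p$ and \cite{HJ} for a different dynamical
application. Here the equation forces $f$ to preserve a global vector field up
to a scalar. We integrate this vector field as far as possible, and then apply
a second tangency argument to the obstruction to integrating it further.

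Section~\ref{sec:preliminaries} collects elementary facts on multiplicities and
vector fields, and Section~\ref{sec:tangency} contains the two tangency lemmas.
Homomorphic maps are dealt with in Section~\ref{sec:homomorphic}. We construct
the vector field and prove Theorem~C in Section~\ref{sec:few}, and we integrate
it and prove Theorem~B in Section~\ref{sec:symmetries}. The proof of Theorem~A
is completed in Section~\ref{sec:degree3} for $d \ge 3$, and in
Section~\ref{sec:quadratic} for $d=2$.


\subsection{Notation}

We write $f^n$ for the $n$th iterate of $f$. For $g \in k(z)$ of degree at
least~2, we write $\Fix(g)$ for its set of fixed points in $\PP^1(k)$, $N(g)$
for their number, and $\mu_x(g)$ for the fixed-point multiplicity at $x$. Thus
$\sum \mu_x(g) = \deg g + 1$. If $g$ is separable, then $\Ram(g)$ is the
divisor of zeros of its differential, which has degree $2\deg g - 2$.

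We use coordinates $(x,y)$ on $X = \PP^1 \times \PP^1$. A section of $\cO(a,b)$
is written as a polynomial of degree at most $a$ in $x$ and at most $b$ in $y$.
It is always regarded as a bihomogeneous form, so that zeros and common factors
at infinity are counted. In the same way, a global vector field $\xi(z)\,
\partial_z$ on $\PP^1$ is a binary quadratic form. The \textbf{$p$-part} of a
positive integer is the largest power of $p$ that divides it.


\section{Preliminaries}
\label{sec:preliminaries}

We first record how multiplicities change under iteration, and how few periodic
points a map has when it misses a period. Then we describe the maps that
preserve a vector field up to a scalar.

\subsection{Multiplicities and missing periods}

\begin{lemma}
  \label{lem:mult}
  Let $x$ be a fixed point of $g$ with multiplier $\lambda$, and let $r \ge 2$.
  Then $\mu_x(g^r) = \mu_x(g)$ unless $1 + \lambda + \cdots + \lambda^{r-1} =
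  0$. If $\lambda$ has order $r$ in $k^\times$, then $\mu_x(g^r) \equiv 1 \pmod
  r$.
\end{lemma}

\begin{proof}
  Take $x = 0$, and suppose that the sum is nonzero. If $\lambda \ne 1$, then
  $\lambda^r \ne 1$ and both multiplicities are~1. If $\lambda = 1$ and $g = z
  + az^\mu + \cdots$, then $g^r = z + raz^\mu + \cdots$ with $r \ne 0$ in $k$.
  For the last statement, write $g^r = z + az^\mu + \cdots$ with $a \ne 0$. The
  coefficient of $z^\mu$ in $g \circ g^r = g^r \circ g$ gives $\lambda a =
  \lambda^\mu a$.
\end{proof}

If $f$ misses the period $n$, then $\Fix(f^n)$ is the union of the sets
$\Fix(f^{n/\ell})$ over the primes $\ell \mid n$. These sets have a point in
common, so
\begin{equation}
  \label{eq:M}
  N(f^n) \le M(d,n) := 1 + \sum_{\ell \mid n} d^{n/\ell}
  \le \frac{d^{\lfloor n/2 \rfloor + 1} - 1}{d-1} < 2d^{\lfloor n/2 \rfloor}.
\end{equation}
Call the pair $(d,n)$ \textbf{large} if $d \ge 3$ and $n \ge 3$, or if $d = 2$
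and $n \ge 5$. Set $e(d) = d$ for $d \ge 3$, and $e(2) = 4$.

\begin{lemma}
  \label{lem:numerical}
  If $(d,n)$ is large, then $3M(d,n) \le d^n - 4e(d)$.
\end{lemma}

\begin{proof}
  For $d \ge 3$ and $n = 3,4$, use $M(d,n) = d^{n-2}+1$. For $d=2$, we have
  $M(2,5) = 3$ and $M(2,6) = 13$. In the remaining cases $d^{\lceil n/2 \rceil}
  \ge 16$, so $d^n - 6d^{\lfloor n/2 \rfloor} \ge 10 d^2 \ge 4e(d)$.
\end{proof}

\subsection{Eigenfields}
\label{sec:eigenfields}

\begin{definition}
  A nonzero global vector field $\xi$ on $\PP^1$ is an \textbf{eigenfield} of
  $f$, with \textbf{eigenvalue} $c \in k^\times$, if $f' \cdot \xi = c \cdot
  (\xi \circ f)$.
\end{definition}

Write $\Delta$ for the divisor of $\xi$, which has degree~2. A map with an
eigenfield is separable, and
\begin{equation}
  \label{eq:Delta}
  \Ram(f) + \Delta = f^*\Delta.
\end{equation}
In particular, $\Delta \le f^*\Delta \le (f^2)^*\Delta \le \cdots$. After
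conjugating $f$ and scaling $\xi$, we are in one of two situations.
\begin{itemize}
\item \textbf{Translation type:} $\xi = \partial_z$ and $f' = c$. Here
  $f(\infty) = \infty$. The order $w$ of a finite pole is divisible by $p$, and
  the pole has multiplicity $2w$ in $\Ram(f)$.
\item \textbf{Scaling type:} $\xi = z\partial_z$ and $zf' = cf$. Here $f$ maps
  $\{0,\infty\}$ into itself, and $c \in \FF_p^\times$ is the class of $\ord_0
  f$. The order $w$ of a zero or pole in $k^\times$ is divisible by $p$, and
  the point has multiplicity $w$ in $\Ram(f)$. If there is no such zero or
  pole, then $f$ is conjugate to a power map.
\end{itemize}
A polynomial with constant derivative has degree divisible by $p$.
Consequently, \emph{if $p > d$, then a map with an eigenfield is conjugate to a
power map.}


\section{Tangency lemmas}
\label{sec:tangency}

There is no dynamics in this section. Let $F, h \in k(z)$ have degrees $m \ge
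3$ and $e \ge 3$, and consider the smooth rational curves
\[
  C = \{y = F(x)\} \qquad \text{and} \qquad \Gamma = \{x = h(y)\}
\]
in $X$. The line bundle $\cO(a,b)$ has degree $a+bm$ on $C$ and degree $ae+b$
on $\Gamma$. If $a < m$, then no nonzero section of it vanishes on $C$. In the
coordinate $y$ on $\Gamma$, the scheme $C \cap \Gamma$ is the divisor of fixed
points of $F \circ h$, which has degree $me+1$.

The first lemma says that when $C$ and $\Gamma$ meet in few points, they
satisfy a common Riccati equation of very small degree.

\begin{lemma}[First Tangency Lemma]
  Suppose that $F$ and $h$ are separable, and that $N(F \circ h) \le \lfloor
  (m-2)/3 \rfloor e$. Then there are an integer $b \ge 0$ with $b(e-2) \le 2$
  and nonzero sections $A$ of $\cO(b,2)$ and $B$ of $\cO(b+2,0)$ such that
  \begin{equation}
    \label{eq:riccati}
    B(x) F'(x) = A(x,F(x)) \qquad \text{and} \qquad B(h(y)) = A(h(y),y)\, h'(y).
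  \end{equation}
\end{lemma}

\begin{proof}
  Begin with $b = m - 2 - \lfloor (m-2)/3 \rfloor$, so that $3b \ge 2m-4$. The
  sections
  \[
    \theta = B(x)\,dy - A(x,y)\,dx
  \]
  of $\Omega^1_X \otimes \cO(b+2,2)$ form a space of dimension $4b+6$. The
  pullback of $\theta$ to $C$ is a section of a line bundle of degree $b+2m$.
  Since $4b+6 > b+2m+1$, some $\theta \ne 0$ pulls back to zero on $C$. We have
  $B \ne 0$ because $b < m$, and then $A \ne 0$ because $F$ is separable.

  Consider a point where $C$ and $\Gamma$ meet with multiplicity $\mu$, and let
  $u$ be a local equation for $C$. Locally $\theta = \alpha\, du + u\beta$,
  with $\alpha$ a regular function and $\beta$ a regular form. As $u|_\Gamma$
  has order $\mu$, the pullback of $\theta$ to $\Gamma$ has order at least
  $\mu-1$. This pullback therefore has at least
  \[
    me + 1 - N(F \circ h) \ge (b+2)e + 1
  \]
  zeros. It is a section of a line bundle of degree $(b+2)e$, so it vanishes
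  identically. This proves \eqref{eq:riccati}.

  Now cancel the common factors of $A$ and $B$, and decrease $b$ accordingly.
  The scheme $\{A = B = 0\}$ is then finite, of length $2(b+2)$. By the second
  equation in \eqref{eq:riccati}, it contains the zero scheme of $A|_\Gamma$,
  which has length $be+2$. Thus $b(e-2) \le 2$.
\end{proof}

The second lemma says that sections on $C$ and $\Gamma$ that agree on most of
$C \cap \Gamma$ come from the ambient surface.

\begin{lemma}[Second Tangency Lemma]
  Let $\rho_C$ and $\rho_\Gamma$ be sections of $\cO(2,2)$ over $C$ and
  $\Gamma$. Suppose that they agree on a closed subscheme of $C \cap \Gamma$ of
  length $me + 1 - \Lambda$, where $\Lambda \le \lfloor m/3 \rfloor e - 2$.
  Then both are restrictions of a single section of $\cO(2,2)$ over $X$.
\end{lemma}

\begin{proof}
  Set $a = m - 2 - \lfloor m/3 \rfloor \ge 0$, so that $3a \ge 2m-6$. The pairs
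  of sections $A$ of $\cO(a+2,2)$ and $B$ of $\cO(a,0)$ form a space of
  dimension $4a+10$. The equation $A = B\rho_C$ on $C$ imposes at most $a+2m+3$
  conditions, so it has a nonzero solution. Since $a+2 < m$, we have $B \ne 0$.

  On $\Gamma$, the difference $A - B\rho_\Gamma$ is a section of a line bundle
  of degree
  \[
    (a+2)e + 2 = me + 2 - \lfloor m/3 \rfloor e < me + 1 - \Lambda.
  \]
  It vanishes wherever $\rho_C$ and $\rho_\Gamma$ agree, so $A = B\rho_\Gamma$
  on $\Gamma$.

  If $x_0$ is a zero of $B$, then the quadratic form $A(x_0,y)$ vanishes on the
  divisor $h^*(x_0)$, which has degree $e \ge 3$. So $A(x_0,y) = 0$, and we may
  cancel a linear factor from $A$ and $B$. Repeating this step shows that $B$
  divides $A$. The quotient is the required section.
\end{proof}


\section{Homomorphic maps}
\label{sec:homomorphic}

The periods of a homomorphic map can be read off from the group structure. The
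additive case of the following statement goes back to Pezda \cite{Pezda1}; we
give a short proof that covers both groups.

\begin{proposition}
  \label{prop:homomorphic}
  An additive polynomial or power map $\varphi$ of degree at least~2 misses the
  period $n \ge 3$ if and only if it satisfies the condition in (1) or (2) of
  Theorem~A. The same holds for $n=2$ if $\varphi$ is a polynomial.
\end{proposition}

\begin{proof}
  View $\varphi$ as an endomorphism of $G = k$ or $G = k^\times$, written
  additively. No point outside $G$ has period $n$. The finite group $V =
  \ker(\varphi^n - 1)$ is an $\FF_p[\varphi]$-module in the first case, and it
  is cyclic in the second. Either way it has an element with the same
  annihilator as $V$, and the period of that element is the order of $\varphi$
  on $V$. So $n$ is missed exactly when $V = \ker(\varphi^{n/\ell} - 1)$ for
  some prime $\ell \mid n$. As $\varphi^{n/\ell} - 1$ is surjective, this
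  equality holds exactly when $\sum_{i<\ell} \varphi^{in/\ell}$ is injective.
  The injective additive polynomials are the monomials, and the injective power
  maps are the maps $z^{\pm p^j}$.
\end{proof}


\section{Maps with few periodic points}
\label{sec:few}

We now apply the First Tangency Lemma to an iterate. The fact that $F$ is
itself a composite forces the variables in the Riccati equation to separate.

\begin{proposition}
  \label{prop:eigenfield}
  Suppose that $(d,n)$ is large and $3N(f^n) \le d^n - 4e(d)$, or that $n = 2$,
  $d \ge 8$, and $N(f^2) \le 2d$. Then $f$ has an eigenfield whose eigenvalue
  satisfies $c^n = 1$.
\end{proposition}

\begin{proof}
  The map $f$ is separable, as otherwise all fixed points of $f^n$ would be
  simple. Write $f^n = F \circ h$, where $h = f$ if $d \ge 3$ and $h = f^2$ if
  $d = 2$. Then $e = e(d)$. Since $\lfloor (m-2)/3 \rfloor \ge (m-4)/3$, and
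  $\lfloor (m-2)/3 \rfloor \ge 2$ for $m \ge 8$, the First Tangency Lemma
  applies. The inequality $b(e-2) \le 2$ gives $b < d$.

  We claim that $A(x,y) = a(x)\xi(y)$. If $n = 2$, then $b=0$ and this is
  clear. Otherwise $F = F_1 \circ f$ with $\deg F_1 \ge 3$. Write
  \[
    A(x,y) = \sum_{i=1}^r a_i(x)\, \xi_i(y),
  \]
  with linearly independent forms $a_i$ of degree $b$ and linearly independent
  quadratic forms $\xi_i$. By \eqref{eq:riccati}, the section $\sum a_i(x)\,
  \xi_i(F_1(f(x)))$ vanishes on $\Ram(F) \ge f^*\Ram(F_1)$. Let $t \in
  \PP^1(k)$, and let $j$ be the least order at $t$ of the sections $\xi_i \circ
  F_1$. Suppose that $j$ is less than the multiplicity of $t$ in $\Ram(F_1)$.
  Dividing by the $j$th power of a local parameter at $t$, we find a nontrivial
  linear combination of the $a_i$ that vanishes on the divisor $f^*(t)$. This
  is impossible, since $b < d$. Hence every $\xi_i \circ F_1$ vanishes on
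  $\Ram(F_1)$. If $r \ge 2$, then the greatest common divisor of the $\xi_i$
  has degree at most~1, and so $2 \deg F_1 - 2 \le \deg F_1$. This
  contradiction proves the claim.

  With $\eta = B/a$, the equations \eqref{eq:riccati} become $F' \eta = \xi
  \circ F$ and $h' \xi = \eta \circ h$. It follows that $(f^n)' \xi = \xi \circ
  f^n$. By the chain rule, the rational function $c = f'\xi / (\xi \circ f)$
  satisfies $\prod_{i=0}^{n-1} c \circ f^i = 1$. Composing this identity with
  $f$ shows that $c \circ f^n = c$. Thus $c$ is constant, and $c^n = 1$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
  We have $N(f^2) \le d+1$, so $f$ has an eigenfield with eigenvalue $\pm 1$.
  If $p > d$, then $f$ is conjugate to a power map (\S\ref{sec:eigenfields}).
  The map $z^{-d}$ has the 2-cycle $\{0,\infty\}$. By
  Proposition~\ref{prop:homomorphic}, the map $z^d$ misses the period~2 only if
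  $d+1$ is a power of $p$, which forces $d = p-1$.
\end{proof}

\begin{example}
  \label{ex:period2}
  Let $Q > 1$ be a power of $p$. The maps $f_\pm(z) = \pm z + z^{-Q}$ have
  degree $d = Q+1$. They have no totally ramified point, so they are not
  homomorphic. A 2-cycle $\{x,y\}$ of $f_-$ would lie in $k^\times$ and satisfy
  $x^{-Q} = x+y = y^{-Q}$, so $f_-$ misses the period~2. The function $f_+^n(z)
  - z$ is a $Q$th power, so $N(f_+^n) \le 1 + d^n/(d-1)$ for every $n$.
\end{example}


\section{Infinitesimal symmetries}
\label{sec:symmetries}

In this section $f$ is not homomorphic, and it has an eigenfield $\xi$ with
$c^n = 1$. Let $s$ be a formal parameter. For a global vector field $\eta$ and
an integer $q \ge 1$, there is an element of $\PGL_2(k[[s]])$ congruent to $z +
s^q\eta(z)$ modulo $s^{q+1}$.

\begin{definition}
  Let $q \ge 2$. A \textbf{symmetry of level $q$} is a family of elements
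  $\gamma_j \in \PGL_2(k[[s]])$, indexed by $j \in \ZZ/n\ZZ$, such that
  \[
    \gamma_j(z) \equiv z + s\,c^j\xi(z) \pmod{s^2} \qquad \text{and} \qquad
    f \circ \gamma_j \equiv \gamma_{j+1} \circ f \pmod{s^q}.
  \]
\end{definition}

The second congruence is an equality of self-maps of $\PP^1$ over $k[s]/(s^q)$.
Symmetries of level~2 exist by the definition of an eigenfield.

\subsection{Bounding the level}

\begin{lemma}
  \label{lem:level}
  The level of every symmetry is at most $Q$, where $Q$ is a power of $p$ for
  which one of the following holds:
  \begin{enumerate}
  \item $Q \le d$; or
  \item $p = 2$, $f$ is of translation type, and $f$ has a finite pole of order
    divisible by $Q/2$.
  \end{enumerate}
  In either case, $Q \le 2(d-1)$.
\end{lemma}

\begin{proof}
  Let $(\gamma_j)$ have level $q$. Suppose that an effective divisor on $\PP^1$
  is invariant under $\gamma_0$ modulo $s^q$, and that it has multiplicity $w >
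  0$ at a point outside $\Delta$. We claim that $q$ is at most the $p$-part $Q$
  of $w$. Move the point to $0$. Then $\varepsilon = \gamma_0^{-1}(0)$ has
  order exactly~1 in $s$, and invariance shows that $(z-\varepsilon)^w$ is
  divisible by $z^w$ modulo $s^q$. The coefficient of $z^{w-Q}$ is
  $\binom{w}{Q}(-\varepsilon)^Q$, and $p \nmid \binom{w}{Q}$. So $q \le Q$.

  The divisor $\Ram(f)$ is invariant by the chain rule. In the scaling case,
  apply the claim at a zero or pole in $k^\times$, where $w \le d$. In the
  translation case, apply it at a finite pole if there is one. The order of
  that pole is at most $d-1$, and $w$ is twice the order.

  It remains to treat a polynomial of translation type. Modulo $s^q$, each
  $\gamma_j$ commutes with $f^n$, so $\gamma_j(\infty)$ is a fixed point of
  $f^n$ that reduces to $\infty$. As $\infty$ is a simple fixed point,
  $\gamma_j$ is affine modulo $s^q$. Define $f^{[i]}$ by $f(z+t) = \sum
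  f^{[i]}(z) t^i$. For $i \ge 1$, the relation $f \circ \gamma_0 \equiv
  \gamma_1 \circ f$ shows that $f^{[i]} \circ \gamma_0$ is a unit multiple of
  $f^{[i]}$. One of these polynomials is nonconstant. Otherwise $f - f(0)$
  would be additive, and translating a fixed point to $0$ would make $f$
  additive. Apply the claim at a root of that polynomial, where $w < d$.
\end{proof}

\subsection{The obstruction}

Fix a symmetry of level $q$. There are global sections $\nu_j$ of
$f^*T_{\PP^1}$ such that
\[
  \gamma_{j+1}^{-1} \circ f \circ \gamma_j \equiv f + s^q \nu_j \pmod{s^{q+1}}.
\]
Write $\nu_j = \sigma_j \cdot c^{j+1} (\xi \circ f)$. Then $\sigma_j$ is a
rational function whose polar divisor is at most $f^*\Delta$. Set $g = f^n$.
The chain rule gives
\begin{equation}
  \label{eq:total}
  \gamma_j^{-1} \circ g \circ \gamma_j \equiv g + s^q \nu \pmod{s^{q+1}},
  \qquad \text{where} \quad
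  \nu = c^j (\xi \circ g) \sum_{i=0}^{n-1} \sigma_{j+i} \circ f^i .
\end{equation}
Put $q_x = \lfloor q/2 \rfloor$ if $x$ lies in $\Delta$, and $q_x = q$
otherwise. Define
\[
  \Lambda = \sum_{x \in \Fix(g)} \min\{\mu_x(g), q_x\} \le q\, N(g).
\]

\begin{lemma}
  \label{lem:vanishing}
  The section $\nu$ has order at least $\mu_x(g) - q_x$ at each $x \in
  \Fix(g)$.
\end{lemma}

\begin{proof}
  Take $x=0$, and write $\gamma = \gamma_j$, $v(z) = g(z) - z$, and $\mu =
  \mu_x(g)$. In $k[[z,s]]$ we have
  \[
    s^q \nu(z) \equiv g(\gamma(z)) - \gamma(g(z))
    = v(\gamma(z)) - \big(\gamma(z + v(z)) - \gamma(z)\big) \pmod{s^{q+1}}.
  \]
  The term in parentheses is divisible by $v(z)$, and hence by $z^\mu$. The
  term $v(\gamma(z))$ lies in the ideal $(z,s)^\mu$, and it lies in
  $(z,s^2)^\mu$ if $\xi(0) = 0$. Now take the coefficient of $s^q$.
\end{proof}

Let $U$ be the 3-dimensional space of rational functions with polar divisor at
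most $\Delta$. We identify $\cO(2,2)$ with $\cO(\Delta \times \PP^1 + \PP^1
\times \Delta)$, whose space of global sections is $U \otimes U$.

\begin{lemma}
  \label{lem:extension}
  Let $n = r+t$ with $d^r, d^t \ge 3$, and suppose that $\Lambda \le \lfloor
  d^r/3 \rfloor d^t - 2$. For each $j$ there is $R_j \in U \otimes U$ such that
  \[
    \sum_{i=0}^{t-1} \sigma_{j+i}(f^i(y)) = R_j(y, f^t(y))
    \qquad \text{and} \qquad
    -\sum_{i=0}^{r-1} \sigma_{j+t+i}(f^i(x)) = R_j(f^r(x), x).
  \]
\end{lemma}

\begin{proof}
  Take $F = f^r$ and $h = f^t$, and call the two left sides $\rho_\Gamma(y)$
  and $\rho_C(x)$. By \eqref{eq:Delta}, their polar divisors are at most
  $h^*\Delta$ and $F^*\Delta$. So they are sections of $\cO(2,2)$ over $\Gamma$
  and $C$.

  Let $(x_0,y_0) \in C \cap \Gamma$, and set $\mu = \mu_{y_0}(g)$. Choose local
  equations $\delta_1$ and $\delta_2$ for $\Delta$ at $x_0$ and $y_0$, and
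  trivialize $\cO(2,2)$ by multiplying by $\delta_1(x)\delta_2(y)$. On $C \cap
  \Gamma$ we have $x = h(y)$, so $\rho_\Gamma - \rho_C$ is represented there by
  \[
    \delta_1(h(y))\, \delta_2(g(y)) \big(\rho_\Gamma(y) - \rho_C(h(y))\big)
    + \delta_1(h(y))\, \rho_\Gamma(y) \big(\delta_2(y) - \delta_2(g(y))\big).
  \]
  The first term has order at least $\mu - q_{y_0}$ by \eqref{eq:total} and
  Lemma~\ref{lem:vanishing}. The second has order at least $\mu$, because
  $\delta_1(h(y)) \rho_\Gamma(y)$ is regular. Thus the two sections agree on a
  subscheme of length $d^n + 1 - \Lambda$, and the Second Tangency Lemma
  applies.
\end{proof}

\begin{proposition}
  \label{prop:Lambda}
  Suppose that $d \ge 3$ and $n \ge 3$. For a symmetry of maximal level,
  \[
    \Lambda \ge \lfloor d^{n-1}/3 \rfloor\, d - 1.
  \]
\end{proposition}

\begin{proof}
  Suppose not, and apply Lemma~\ref{lem:extension} with $t = 1$. Then
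  $\sigma_j(z) = R_j(z,f(z))$ for every $j$. Put $x_j = f^{j-1}(x)$ for $1 \le
  j \le n$. The second identity of the lemma, for $j = n$, reads
  \begin{equation}
    \label{eq:cycle}
    R_1(x_1,x_2) + R_2(x_2,x_3) + \cdots + R_n(x_n,x_1) = 0.
  \end{equation}
  Since $d \ge 3$, the functions $1, x, x^2$ are linearly independent over
  $k(f(x))$, and hence so is a basis of $U$. By induction on $n$, the map
  $U^{\otimes n} \to k(x)$ given by $u_1 \otimes \cdots \otimes u_n \mapsto
  \prod u_j(x_j)$ is injective. So \eqref{eq:cycle} holds with $x_1, \ldots,
  x_n$ independent variables.

  Choose a decomposition $U = k \oplus U_0$, and write
  \[
    R_j(x_j,x_{j+1}) = \kappa_j + \alpha_j(x_j) + \beta_j(x_{j+1}) + R_j^0(x_j,x_{j+1}),
  \]
  with $\kappa_j \in k$, $\alpha_j, \beta_j \in U_0$, and $R_j^0 \in U_0
  \otimes U_0$. As $n \ge 3$, the pairs $\{j,j+1\} \subset \ZZ/n\ZZ$ are
  distinct. Thus \eqref{eq:cycle} gives $R_j^0 = 0$, $\beta_j = -\alpha_{j+1}$,
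  and $\sum \kappa_j = 0$. Adding suitable constants to the functions
  $-\alpha_j$, we obtain $u_j \in U$ such that $\sigma_j = u_{j+1} \circ f -
  u_j$ for all $j$.

  The vector fields $\eta_j = c^j u_j \xi$ are global, and $\nu_j = \eta_{j+1}
  \circ f - f'\eta_j$. Compose each $\gamma_j$ on the right with an element
  congruent to $z + s^q \eta_j(z)$. This replaces $\nu_j$ with $\nu_j -
  \eta_{j+1} \circ f + f'\eta_j = 0$, and it does not change $\gamma_j$ modulo
  $s^2$. We have produced a symmetry of level $q+1$, which contradicts
  maximality.
\end{proof}

\begin{proof}[Proof of Theorem~B]
  If $3N(f^n) > d^n - 4d$, there is nothing to prove. Otherwise
  Proposition~\ref{prop:eigenfield} gives an eigenfield with $c^n=1$, and $p
  \le d$ by \S\ref{sec:eigenfields}. Lemma~\ref{lem:level} and
  Proposition~\ref{prop:Lambda} then give
  \[
    2(d-1) N(f^n) \ge \Lambda \ge \frac{d^n - 2d - 3}{3} \ge \frac{d^n-4d}{3}. \qedhere
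  \]
\end{proof}


\section{Maps of degree at least three}
\label{sec:degree3}

The inequality in Proposition~\ref{prop:Lambda} rules out a missing period for
all maps except those in one family of cubics. We examine that family first.

\begin{lemma}
  \label{lem:cubic}
  Let $p = 2$ and $\omega^2 + \omega + 1 = 0$. The map $f(z) = \omega z + b +
  z^{-2}$ misses the period~3 if and only if $b^3 = 1$. In that case it is
  conjugate to $\omega z + 1 + z^{-2}$.
\end{lemma}

\begin{proof}
  Set $P = \omega z^3 + bz^2 + 1$ and $P_2 = \omega P^3 + bz^2P^2 + z^6$. The
  first two iterates of $z$ are $z_1 = P/z^2$ and $z_2 = P_2/(zP)^2$. Their
  derivatives are $\omega$ and $\omega^2$, and $zz_1z_2$ differs from $Y =
  zPP_2$ by a square factor. Hence
  \[
    f^3(z) - z = \omega^2 \left(\frac{1}{z} + \frac{\omega}{z_1} + \frac{\omega^2}{z_2}\right)^2
    = \omega^2 \left(\frac{Y'}{Y}\right)^2.
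  \]
  Choose $a$ with $a^2 = \omega^2 b$. Expanding shows that
  \[
    Y' = \omega P^4 + z^2(bz^2+1)(bP^2+z^4) = \omega\, \Phi^2 \Psi^2,
  \]
  where $\Phi = \omega^2z^3 + bz^2 + 1$ and $\Psi = z^3 + a^2z^2 + az + 1$.
  Thus $f^3(z) - z = \omega \Phi^4\Psi^4/Y^2$. There is no cancellation, since
  $\deg Y^2 = 26$ and $\deg f^3 = 27$.

  The roots of $\Phi$ are the finite fixed points of $f$. They are simple, with
  multiplier $\omega$. If one of them is a root of $\Psi$ of order $j$, then
  $4(1+j) \equiv 1 \pmod 3$ by Lemma~\ref{lem:mult}, so $j \in \{0,3\}$. A
  3-cycle, on the other hand, gives three distinct roots of $\Psi$. So $f$
  misses the period~3 exactly when $\Psi = (z+x)^3$ for some $x$. This means
  that $x = a^2$ and $a^3 = 1$, or equivalently that $b^3=1$. Finally,
  conjugate by $z \mapsto bz$.
\end{proof}

\begin{proposition}
  \label{prop:degree3}
  Suppose that $f$ is not homomorphic, that $d \ge 3$, and that $f$ misses a
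  period $n \ge 3$. Then we are in case (4) of Theorem~A.
\end{proposition}

\begin{proof}
  By \eqref{eq:M}, Lemma~\ref{lem:numerical}, and
  Proposition~\ref{prop:eigenfield}, there is an eigenfield with $c^n = 1$.
  Choose a symmetry of maximal level, and let $Q$ be as in
  Lemma~\ref{lem:level}. Then
  \[
    T := \lfloor d^{n-1}/3 \rfloor\, d - 1 \le \Lambda \le 2(d-1) N(f^n).
  \]
  If $n \ge 5$, then \eqref{eq:M} gives $\Lambda < 2d^{\lfloor n/2 \rfloor +
  1}$, while $T \ge 3d^{\lfloor n/2 \rfloor+1} - (2d+3)/3$. This is impossible.

  So $n \in \{3,4\}$, and $\Fix(f^n) = \Fix(f^j)$ with $j = n-2$. If $d \ge 6$,
  then
  \[
    \Lambda \le 2(d-1)(d^j+1) \le 2d^{n-1} - 2 < T.
  \]
  Hence $d \le 5$, and the remaining values of $T$ are as follows.
  \[
    \begin{array}{c|ccc}
      & d=3 & d=4 & d=5 \\ \hline
      n=3 & 8 & 19 & 39 \\
      n=4 & 26 & 83 & 204
    \end{array}
  \]

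  Suppose first that $f$ is of scaling type, so that $Q \le d$. If $d = 5$,
  then $\Lambda \le 5(5^j+1) < T$. If $d \le 4$, then $p \le 3$ and $c = \pm
  1$, so $c^j = 1$. Thus $f^j(z)/z$ is a $p$th power, and $\mu_x(f^j) \ge p$ at
  every fixed point $x \in k^\times$ of $f^j$. Since $\lfloor Q/2 \rfloor \le
  Q/p$ for $Q \le 4$, we have $q_x \le (Q/p)\mu_x(f^j)$ at every $x \in
  \Fix(f^j)$. So $\Lambda \le (Q/p)(d^j+1)$. This is less than $T$, because
  $Q/p = 1$ for $d=3$ and $Q/p \le 2$ for $d=4$.

  Therefore $f$ is of translation type. Since $\infty$ is a fixed point in
  $\Delta$, we have $\Lambda \le Q(N(f^j) - \frac12)$. This is less than $T$ if
  $d = 4$, where $Q \le 4$, and also if $d = 5$ and $Q \le 5$. So $d = 3$, or
  else $d = 5$ and $Q = 8$. A cubic polynomial with constant derivative is
  homomorphic. In both cases, it follows that $p = 2$ and that $f$ has a finite
  pole of order $d-1$. After a translation,
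  \[
    f(z) = cz + b + a_1 z^{-2} + a_2 z^{-4},
  \]
  where $a_2 \ne 0$ exactly when $d = 5$. If $c=1$, then every fixed point of
  $f^j$ has multiplier~1. So $N(f^j) \le (d^j+1)/2$ and $\Lambda \le (d-1)d^j <
  T$. Thus $c \ne 1$, which forces $n = 3$ and $c = \omega$.

  Suppose that $d=5$. At a finite fixed point $x$, we have
  \[
    f(x+t) \equiv x + \omega t + \alpha t^2 + \beta t^4 \quad \text{and} \quad
    f^3(x+t) \equiv x + t + \omega^2(\alpha^3 + \beta) t^4 \pmod{t^5},
  \]
  where $\alpha = a_1x^{-4}$ and $\beta = a_1x^{-6} + a_2x^{-8}$. So
  $\mu_x(f^3) = 4$ unless $a_1x^6 + a_2x^4 + a_1^3 = 0$. In characteristic~2
  this equation has at most three solutions. There are at most five finite
  fixed points, so $\Lambda \le 3 \cdot 8 + 2 \cdot 4 + 4 < 39$, a
  contradiction.

  Hence $d = 3$. Rescale $z$ so that $a_1 = 1$, and apply
  Lemma~\ref{lem:cubic}.
\end{proof}


\section{Quadratic maps}
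\label{sec:quadratic}

The linear independence used in Proposition~\ref{prop:Lambda} fails in
degree~2. However, the non-homomorphic quadratic maps with an eigenfield form a
single family, and we can compute its obstruction directly.

\begin{proposition}
  \label{prop:quad5}
  A non-homomorphic quadratic map misses no period $n \ge 5$.
\end{proposition}

\begin{proof}
  Suppose that $f$ misses such a period. As before, it has an eigenfield. In
  translation type, a finite pole would force $d \ge 3$, and a quadratic
  polynomial with constant derivative is homomorphic. So $f$ is of scaling type
  with a double zero or pole in $k^\times$, and $p = 2$. Up to conjugacy,
  \[
    f(z) = \lambda(z+1)^2/z = \lambda(z + 1/z).
  \]
  The family $\gamma_j(z) = (1+s)z$ is a symmetry of level~2, with $\nu_j =
  \lambda/z$ and $\sigma_j = (z+1)^{-2}$. Every finite periodic point has
  multiplier~1, so $f^i$ has at most $2^{i-1}$ finite fixed points. With $r =
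  n-2$, we obtain
  \[
    \Lambda \le M(2,n) \le (2^n-16)/3 \le 4\lfloor 2^r/3 \rfloor - 2.
  \]
  Set $F = f^r$. Lemma~\ref{lem:extension} gives $u_+, u_0, u_-$ in the span of
  $x^{-1}, 1, x$ such that
  \begin{equation}
    \label{eq:quad}
    \sum_{i=0}^{r-1} \frac{1}{(f^i(x)+1)^2} = u_+ F + u_0 + \frac{u_-}{F}.
  \end{equation}
  The only critical orbit is $1 \mapsto 0 \mapsto \infty$, so the equation
  $f^{r-1}(x) = 1$ has $2^{r-1} \ge 4$ solutions in $k^\times$. Multiplying
  \eqref{eq:quad} by $F$ and evaluating at any of them gives $u_-(x) =
  \lambda$. Hence $u_- = \lambda$ identically. Now apply $x\partial_x$ to
  \eqref{eq:quad}. The left side is a square and $xF' = F$, so
  \[
    0 = (xu_+' + u_+)F + xu_0' + \lambda/F.
  \]
  This exhibits a nonzero section of $\cO(2,2)$ that vanishes on the graph of
  $F$, which is impossible.
\end{proof}

Periods 3 and 4 require explicit calculation. A quadratic map with a fixed
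point of nonzero multiplier $1/\lambda$ can be written, with that point at
$\infty$, as
\begin{equation}
  \label{eq:normal}
  f(z) = \lambda(z + b + 1/z) = \lambda P(z)/z, \qquad P(z) = z^2 + bz + 1.
\end{equation}
Its conjugacy class depends only on $\lambda$ and $b^2$.

\begin{proposition}
  \label{prop:quad3}
  A quadratic map misses the period~3 if and only if it is conjugate to a map
  in case (3) of Theorem~A.
\end{proposition}

\begin{proof}
  If $f$ misses the period~3, then $\mu_x(f^3) > \mu_x(f)$ at some fixed point
  $x$. By Lemma~\ref{lem:mult}, it suffices to consider \eqref{eq:normal} with
  $\lambda^2 + \lambda + 1 = 0$. Set $P_2 = \lambda^2P^2 + \lambda bzP + z^2$.
  Then
  \[
    f^3(z) - z = \frac{1}{z} + \frac{\lambda z}{P} + \frac{\lambda zP}{P_2}
    = -\frac{(P - \lambda^2z^2)\,\Psi}{zPP_2},
  \]
  where $\Psi = bz^3 + b^2z^2 + b(1-\lambda^2)z - \lambda^2$. There is no
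  cancellation, since $\deg f^3 = 8$, and $P - \lambda^2 z^2$ is a constant
  multiple of the numerator of $f(z) - z$.

  If $b = 0$, then $\Psi$ is constant and there is no 3-cycle. Suppose that $b
  \ne 0$. If $p = 3$, then the only finite fixed point has multiplier $1-b^2
  \ne 1$. By Lemma~\ref{lem:mult} it is not a root of $\Psi$, so there is a
  3-cycle. If $p \ne 3$, then the same lemma shows that a fixed point can only
  be a triple root of $\Psi$. So the period~3 is missed exactly when $\Psi =
  b(z+b/3)^3$. This says that $b^2 = 3(1-\lambda^2)$ and $b^4 = -27\lambda^2$,
  and the first condition implies the second.
\end{proof}

For the last proposition, write $\tau_1, \tau_2, \tau_3$ for the elementary
symmetric functions of the three fixed-point multipliers. We use two relations
of Milnor \cite[\S3]{Milnor}: we have $\tau_3 = \tau_1 - 2$, and the 2-cycle,
when it exists, has multiplier $2\tau_1 + \tau_2$. These are identities over
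$\ZZ$ in the coefficients of $f$ and the inverse of its resultant, so they hold
in every characteristic.

\begin{proposition}
  \label{prop:quad4}
  The map in case (5) of Theorem~A misses the period~4. Up to conjugacy, it is
  the only non-homomorphic quadratic map that does so.
\end{proposition}

\begin{proof}
  We begin with a formula. Consider \eqref{eq:normal} with $\lambda^2 = -1$,
  and set $r(z) = (bz+1)/(zP(z))$. Then $w := f^2(z) = -z + (\lambda-1)b -
  r(z)$, and
  \begin{equation}
    \label{eq:fourth}
    f^4(z) - z = r(z) - r(w) = \frac{(w-z)\,G}{zP(z)\, wP(w)},
  \end{equation}
  where, writing $r$ for $r(z)$,
  \[
    G = zw(\lambda b^2 - 1 - br) + \big((\lambda-1)b - r\big)(\lambda b - r) + 1.
  \]
  If $\lambda b^2 \ne 1$, then $\ord_\infty G = -2$. If $\lambda b^2 = 1$, then
  the expansion $r = bz^{-2} + (1-b^2)z^{-3} + (b^3-2b)z^{-4} + \cdots$ gives
  \begin{equation}
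    \label{eq:G}
    G = (b^2-3)z^{-2} + O(z^{-3}).
  \end{equation}
  Note that $\mu_\infty(f^4) = 2 + \ord_\infty(f^4(z) - z)$.

  \emph{Characteristic~2.} If $f$ misses the period~4, then $f^2$ has a fixed
  point of multiplier~1 by Lemma~\ref{lem:mult}. It cannot lie on a 2-cycle,
  since $f^2$ has only five fixed points with multiplicity. So we have
  \eqref{eq:normal} with $\lambda = 1$, and $w - z = r$. The only possible
  finite fixed point of $f^2$ is $1/b$, which is a simple fixed point of $f^4$.
  Hence $\mu_\infty(f^4) \ge 16$. But \eqref{eq:fourth} gives $\mu_\infty(f^4)
  \le 9$ unless $b = 1$. If $b = 1$, then $1$ is a critical fixed point, so $f$
  is conjugate to a polynomial and is homomorphic.

  From now on $p$ is odd. By Lemma~\ref{lem:mult}, multiplicities increase from
  $f^2$ to $f^4$ at just two kinds of cycles, which we call \emph{resonant}:
  \begin{itemize}
  \item a fixed point whose multiplier $i$ satisfies $i^2=-1$, where $f^4$ has
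    multiplicity $1 + 4\kappa$;
  \item the 2-cycle, if its multiplier is $-1$, where $f^4$ has multiplicity
    $1+2\kappa$ at both points.
  \end{itemize}
  Call the integer $\kappa \ge 1$ the \emph{weight} of the cycle. The weights
  sum to at most $(17-5)/4 = 3$, with equality exactly when $f$ misses the
  period~4.

  \emph{A resonant fixed point.} Use \eqref{eq:normal} with $\lambda = -i$. The
  other two multipliers are $\lambda(1-t^2)$, where $t^2 + bt + 1 - i = 0$. So
  $\tau_1 = ib^2 - 3i - 2$, and $f$ is determined up to conjugacy by $i$ and
  $\tau_1$. By \eqref{eq:fourth}, we have $4\kappa = 6 + \ord_\infty G$. Thus
  $\kappa \ge 2$ exactly when $b^2 = i$, that is, when $\tau_1 = -3(1+i)$. By
  \eqref{eq:G}, we have $\kappa = 3$ exactly when $b^2 = i = 3$. In that case
  $p = 5$, and conjugating by $z \mapsto bz$ gives $2z + 2 - 1/z$. This proves
  the first assertion.

  If there is a second resonant fixed point, then the relation $\tau_3 = \tau_1
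  - 2$ shows that the three multipliers are $i$, $i$, and $1-i$. So $\tau_1 =
  1+i$, and every resonant fixed point has weight~1.

  \emph{A resonant 2-cycle.} Place the cycle at $\{0,\infty\}$ and rescale, so
  that $f = -a/H$ with $H(z) = z(1+z)/(1-z)$. The fixed points are the roots of
  $z^3+z^2-az+a$, and their multipliers are $(z-1)^{-1} + (z+1)^{-1} - 1$.
  Hence $\tau_1 = (a - a^{-1})/2 - 5$. With $\varepsilon = 1/a$, we have
  $f^2(z) = -aH(\varepsilon H(z)) = -z + \sum_{j \ge 2} a_jz^j$, where
  \begin{align*}
    -a_2 &= 2 + 2\varepsilon, &
    -a_4 &= 2 + 16\varepsilon + 12\varepsilon^2 + 2\varepsilon^3, \\
    -a_3 &= 2 + 8\varepsilon + 2\varepsilon^2, &
    -a_5 &= 2 + 24\varepsilon + 36\varepsilon^2 + 16\varepsilon^3 + 2\varepsilon^4.
  \end{align*}
  The coefficient of $z^3$ in $f^4$ is $-2(a_3 + a_2^2) = -4(1+\varepsilon^2)$.
  When it vanishes, the coefficient of $z^5$ is $-2(a_5 + 3a_2a_4 - 2a_2^4) =
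  -32(1+\varepsilon) \ne 0$. So the weight is at most~2. If it equals~2, then
  $a^2 = -1$ and $\tau_1 = a-5$.

  \emph{Conclusion.} Suppose that the weights sum to~3 and that no fixed point
  has weight~3. If there is no resonant 2-cycle, then all three fixed points
  must be resonant. So $1 - i = i$, which gives $p = 5$, $i = 3$, and $\tau_1 =
  4$. These are the invariants of $z^{-2}$.

  If there is a resonant 2-cycle, then there is also a resonant fixed point.
  Its multiplier satisfies $i^3 - \tau_1 i^2 + \tau_2 i - \tau_3 = 0$, so
  $\tau_2 = 1+2i$. Now $2\tau_1 + \tau_2 = -1$ gives $\tau_1 = -(1+i)$. This
  differs from $1+i$ and from $-3(1+i)$, so the resonant fixed point is unique
  and has weight~1. Thus the 2-cycle has weight~2, and $\pm i - 5 = -(1+i)$. It
  follows that $i = 2$, $p = 5$, and $\tau_1 = 2$. These are the invariants of
  $z^2$. In both cases $f$ is homomorphic.
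\end{proof}

\begin{proof}[Proof of Theorem~A]
  Proposition~\ref{prop:homomorphic} settles the homomorphic maps. The maps in
  (3), (4), and (5) miss the stated periods by Proposition~\ref{prop:quad3},
  Lemma~\ref{lem:cubic}, and Proposition~\ref{prop:quad4}. No other
  non-homomorphic map misses a period $n \ge 3$, and these maps miss no other
  such period. This follows from Proposition~\ref{prop:degree3} when $d \ge 3$,
  and from Propositions~\ref{prop:quad5}, \ref{prop:quad3},
  and~\ref{prop:quad4} when $d=2$.
\end{proof}


\end{document}
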